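\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\uC}{\underline{\mathbb C}}

\title[Cohomologically trivial generalized Bott towers]{A short proof that cohomologically trivial generalized Bott towers are trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Masuda and Suh proved that if the top manifold of a generalized Bott tower has the integral cohomology ring of a product of complex projective spaces, then every fibration in the tower is trivial. We give a short elementary proof, valid for all fibre dimensions. The analysis of the ring isomorphism reduces to computing one power of one class. The classification of vector bundles by Chern classes, used in the original proof, is not needed.
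\end{abstract}

\maketitle

\section{Introduction}

Vector bundles are smooth and complex, and cohomology is integral unless stated otherwise. A \emph{generalized Bott tower} is a sequence
\[
B_m\to B_{m-1}\to\dots\to B_0=\{\text{point}\},\qquad B_i=P(E_i),
\]
where $E_i$ is a Whitney sum of $n_i+1\ge2$ line bundles over $B_{i-1}$, and $P(E_i)$ is the bundle of lines in $E_i$. We reprove the main theorem of \cite{CMS}, which is Theorem~1.1 there.

\begin{theorem}[Choi--Masuda--Suh]
Suppose that $H^*(B_m)$ is isomorphic, as a graded ring, to the cohomology ring of a product of complex projective spaces. Then each $E_i$ becomes trivial after tensoring with a line bundle. In particular, every fibration $B_i\to B_{i-1}$ is trivial, and $B_m$ is diffeomorphic to $\prod_{i=1}^m\CP^{n_i}$.
\end{theorem}

\subsection*{Previous work}
The case where all $n_i=1$ is due to Masuda and Panov \cite{MP}. To my knowledge, the original proof \cite[\S\S3--5]{CMS} is still the simplest one that covers arbitrary $n_i$. It has two halves; we use the numbering of the arXiv version.

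The algebraic half shows that a twist of $E_m$ has trivial total Chern class. It uses two lemmas on nilpotent classes (Lemmas 3.1 and 3.2). It then sorts the generators by fibre dimension, puts a change-of-basis matrix and its inverse in block triangular form (Lemma 4.1), and makes two rank comparisons.

The topological half shows that this twist is trivial (Theorem 4.3), by an induction with two cases. It rests on the theorem that Chern classes classify bundles in the stable range over a complex with even, torsion-free cohomology (Lemma 5.1). That theorem uses the injectivity of the Chern character, whose standard proof requires Bott periodicity.

Park and Suh \cite{PS} proved a rational version of the algebraic half, using the same two lemmas and an induction over the distinct fibre dimensions. Broader rigidity theorems are known when all $n_i=1$, by Choi, Hwang and Jang \cite{CHJ}, and for certain towers with all $n_i\ge2$, by Higashitani and Tu \cite{HT}. Neither covers towers with both kinds of fibre. For toric manifolds in general, cohomological rigidity was disproved by Fu, Gong, Ivanov and Li \cite{FGIL}.

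\subsection*{What is new}
The contribution is a simpler proof of each half.
\begin{enumerate}
\item The whole algebraic half is replaced by Lemma~\ref{alg}, whose proof computes the top power of one explicit class. It needs no preliminary lemmas, no matrices, and no case distinction on fibre dimensions.
\item In the topological half, Lemma~\ref{top}, the classification theorem is replaced by the one-line identity \eqref{K} and a short cancellation argument. Bott periodicity, the Chern character and the inner induction all disappear.
\end{enumerate}

The division into two halves is from \cite{CMS}. So are the sum-of-squares and orthogonality observations in Step~1 of Lemma~\ref{top}, which we apply to all factors at once. The principle behind Lemma~\ref{alg} is that the top power vanishes on degree-two classes from the base, while for a product of projective spaces it is a monomial. Both observations are also used in \cite[\S4]{FGIL}, for a different purpose. The relation $(H-1)^2=0$ on $\CP^1$ and the cancellation argument are classical.

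\subsection*{Standard facts used}
Line bundles over a manifold $B$ are classified by $c_1\in H^2(B)$. If $E$ is a sum of line bundles with first Chern classes $u_1,\dots,u_r$, then $c(E)=\prod_i(1+u_i)$, and the projective bundle formula gives
\begin{equation}\label{PB}
H^*(P(E))\cong H^*(B)[T]\Big/\Big(\prod_{i=1}^r(T+u_i)\Big),\qquad \deg T=2.
\end{equation}
In particular, each $H^*(B_i)$ is generated in degree $2$. For a line bundle $L$, the map $\ell\mapsto\ell\otimes L$ identifies $P(E)$ with $P(E\otimes L)$ over $B$.

We also use that a vector bundle over a compact manifold is a summand of a trivial bundle, that vector bundles over Euclidean space are trivial, and that a smooth map to a manifold of larger dimension is not surjective.

\section{The algebraic lemma}

Call a graded ring a \emph{product ring} if it is isomorphic to
\[
H^*\Big(\prod_{j=1}^k\CP^{d_j}\Big)=\Z[x_1,\dots,x_k]/(x_1^{d_1+1},\dots,x_k^{d_k+1}),\qquad\deg x_j=2,
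\]
for some $k\ge0$ and $d_j\ge1$. The monomials $\prod_jx_j^{e_j}$ with $0\le e_j\le d_j$ form a $\Z$-basis of this ring. We write $A^q$ for the degree $q$ part of a graded ring $A$.

\begin{lemma}\label{alg}
Let $A$ be a commutative graded ring generated by $A^2$, with $A^0=\Z$. Let $f\in A[T]$ be homogeneous, where $\deg T=2$, and monic of degree $n+1\ge2$ in $T$. If $R=A[T]/(f)$ is a product ring, then so is $A$, and $f=(T+w)^{n+1}$ for some $w\in A^2$.
\end{lemma}

\begin{proof}
Let $y\in R$ be the class of $T$. Then $R$ is a free $A$-module with basis $1,y,\dots,y^n$, so $A\subset R$ and $R^2=\Z y\oplus A^2$. Write the generators of the product ring $R$ as
\[
x_j=b_jy+w_j,\qquad b_j\in\Z,\quad w_j\in A^2\qquad(1\le j\le k).
\]
They span $R^2$, so $\gcd(b_1,\dots,b_k)=1$. After changing signs and renumbering the $x_j$, we may assume that all $b_j\ge0$ and that $b_k>0$. Put
\[
b=b_1+\dots+b_{k-1},\qquad z=b_k(x_1+\dots+x_{k-1})-b\,x_k .
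\]
The coefficient of $y$ in $z$ is $b_kb-bb_k=0$, so $z\in A$.

Let $N=d_1+\dots+d_k$. Since $R$ vanishes above degree $2N$, we have $z^Ny=0$. Since $z^N\in A$ and $y$ belongs to an $A$-basis, it follows that $z^N=0$. On the other hand, the multinomial theorem gives
\[
z^N=\frac{N!}{d_1!\cdots d_k!}\;b_k^{\,N-d_k}\,(-b)^{d_k}\;x_1^{d_1}\cdots x_k^{d_k}.
\]
Hence $b=0$. Therefore $b_1=\dots=b_{k-1}=0$ and $b_k=1$.

It follows that $A^2$ is the span of $x_1,\dots,x_{k-1}$, and that $x_k=y+w$ with $w=w_k$. So $A$ is the subring generated by $x_1,\dots,x_{k-1}$, which is a product ring, and $R=A[x_k]/(x_k^{d_k+1})$. The kernel of $A[T]\to R$ is thus generated by $(T+w)^{d_k+1}$ as well as by $f$. Two monic polynomials that generate the same ideal are equal, so $d_k=n$ and $f=(T+w)^{n+1}$.
\end{proof}

\section{The topological lemma}

\begin{lemma}\label{top}
Let $E=L_1\oplus\dots\oplus L_r$ be a sum of line bundles over $X=\prod_{j=1}^k\CP^{d_j}$. If $c(E)=1$, then $E$ is trivial.
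\end{lemma}

\begin{proof}
Let $H_j$ denote the tautological line bundle of the $j$th factor, and also its pullbacks. Put $x_j=c_1(H_j)$ and write
\[
u_i=c_1(L_i)=\sum_ja_{ij}x_j,\qquad\text{so that}\qquad L_i\cong\bigotimes_jH_j^{a_{ij}}.
\]
The elementary symmetric polynomials in the $u_i$ vanish. By Newton's identities, $\sum_iu_i^s=0$ for all $s\ge1$. Taking the coefficient of $\prod_{j\in S}x_j$ for $s=|S|$, and dividing by $s!$, we get
\begin{equation}\label{mom}
\sum_{i=1}^r\ \prod_{j\in S}a_{ij}=0\qquad\text{for every nonempty }S\subset\{1,\dots,k\}.
\end{equation}

\smallskip\noindent
\emph{Step 1: shrinking the base.}
Let $J$ be the set of $j$ for which the vector $v_j=(a_{1j},\dots,a_{rj})\in\R^r$ is nonzero. By \eqref{mom} with $|S|=2$, these vectors are pairwise orthogonal, so $|J|\le r$. If $d_j\ge2$, the coefficient of $x_j^2$ in $\sum_iu_i^2=0$ gives $\sum_ia_{ij}^2=0$, so $j\notin J$. Hence $E$ is the pullback of
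\[
F=\bigoplus_{i=1}^r\ \bigotimes_{j\in J}H_j^{a_{ij}}\qquad\text{over}\qquad Y=\prod_{j\in J}\CP^1,
\]
and $\dim_\R Y\le2r$. It suffices to show that $F$ is trivial.

\smallskip\noindent
\emph{Step 2: $F$ is stably trivial.}
We compute in the ring $K(Y)$ of formal differences of vector bundles; only its definition is needed. Over $\CP^1$, the trivial bundle $\uC^2$ is the sum of the tautological bundle $H$ and its orthogonal complement. Taking determinants shows that this complement is $H^{-1}$. Thus $[H_j]+[H_j]^{-1}=2$, which means that $t_j=[H_j]-1$ satisfies $t_j^2=0$. Hence $[H_j]^a=1+at_j$ for every $a\in\Z$, and \eqref{mom} gives
\begin{equation}\label{K}
[F]=\sum_{i=1}^r\prod_{j\in J}(1+a_{ij}t_j)
=\sum_{S\subset J}\Big(\sum_{i=1}^r\prod_{j\in S}a_{ij}\Big)\prod_{j\in S}t_j=r .
\end{equation}
By definition, this says that $F\oplus V\cong\uC^r\oplus V$ for some bundle $V$. Adding a complement of $V$, we find that $F\oplus\uC^q$ is trivial for some $q\ge0$.

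\smallskip\noindent
\emph{Step 3: cancellation.}
Let $G$ be a bundle of rank $p\ge r$ over $Y$ with $G\oplus\uC\cong\uC^{p+1}$. The summand $\uC$ is spanned by a unit section of $\uC^{p+1}$, that is, by a smooth map $\sigma\colon Y\to S^{2p+1}$. Then $G\cong\sigma^*Q$, where $Q$ is the bundle over $S^{2p+1}$ whose fibre at $v$ is $\C^{p+1}/\C v$. Since $\dim_\R Y<2p+1$, the map $\sigma$ misses a point. The complement of that point is diffeomorphic to $\R^{2p+1}$, so $Q$ is trivial over it. Hence $G$ is trivial.

Applying this successively to $G=F\oplus\uC^{q-1},\dots,F\oplus\uC,F$ shows that $F$ is trivial.
\end{proof}

\section{Proof of the theorem}

We use induction on $m$; for $m=0$ there is nothing to prove. Let $m\ge1$, and let $u_0,\dots,u_{n_m}$ be the first Chern classes of the line summands of $E_m$. By \eqref{PB}, Lemma~\ref{alg} applies to $A=H^*(B_{m-1})$ and $f=\prod_i(T+u_i)$. Thus $H^*(B_{m-1})$ is a product ring, and $f=(T+w)^{n_m+1}$ for some $w\in H^2(B_{m-1})$.

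By induction, the conclusion holds for $E_1,\dots,E_{m-1}$, and $B_{m-1}$ is diffeomorphic to $\prod_{i<m}\CP^{n_i}$. Let $L$ be the line bundle over $B_{m-1}$ with $c_1(L)=-w$. Then $E_m\otimes L$ is a sum of line bundles, and
\[
c(E_m\otimes L)=\prod_i(1-w+u_i)=f(1-w)=1 .
\]
By Lemma~\ref{top}, $E_m\otimes L$ is trivial. Therefore
\[
B_m=P(E_m)\cong P(E_m\otimes L)\cong B_{m-1}\times\CP^{n_m}
\]
as smooth bundles over $B_{m-1}$. \qed

\begin{remark}
Lemma~\ref{alg} also holds over $\Q$. The only change in the proof is that the $b_j$ are rational numbers, not all zero, and one obtains $b_k=1$ by rescaling $x_k$. Descending the tower, we see that if $B_m$ has the rational cohomology ring of a product of complex projective spaces, then
\[
c(E_i)=\Big(1+\frac{c_1(E_i)}{n_i+1}\Big)^{n_i+1}\quad\text{in }H^*(B_{i-1};\Q)\quad\text{for all }i.
\]
The converse is immediate from \eqref{PB}. So the same computation also proves the criterion of Park and Suh \cite[Proposition~1.1]{PS}.
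\end{remark}

\end{document}
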